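\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Zh}{\mathrm{Zh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dt}{D_{\mathrm{top}}}
\newcommand{\Db}{D_{\mathrm{bot}}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lie superalgebra invariants of almost classical tangles by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman and Poudel attached two Reshetikhin-Turaev functors of virtual tangles, $Q^{m|n}$ and $\widetilde{Q}^{m|n}\circ\Zh$, to each Lie superalgebra $\mathfrak{gl}(m|n)$. They proved that the two take conjugate values on almost classical tangles. Their argument rests on a topological characterization of the Bar-Natan $\Zh$-construction. Here we give a half-page proof that uses only the definitions. On an arc with Alexander number $k$, rescale the odd basis vectors by $w^k$. This turns the first functor into the second on every elementary tangle, and hence on the whole diagram. No diagram moves are needed, and the formula obtained holds for all Alexander numberings, conservative or not.
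\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The generalized Alexander polynomial (GAP) of a virtual link originates in the work of Jaeger, Kauffman, and Saleur \cite{JKS}. Silver and Williams \cite{SW} called a virtual link \emph{almost classical} (AC) when one of its diagrams carries an Alexander numbering, and showed that the GAP obstructs this property: it is zero on every AC link.

Chrisman and Poudel \cite{CP} extended this result to tangles and to all of the quantum supergroups $U_q(\mathfrak{gl}(m|n))$. They defined a functor $Q^{m|n}$ over $\mathbb{C}(q)$ and an extended functor $\widetilde{Q}^{m|n}\circ\Zh$ over $\mathbb{C}(q,w)$. In the second, the Bar-Natan $\Zh$-construction adds a component $\omega$ to the diagram, and the variable $w$ records its crossings. For links and $m=n=1$, the extended functor gives the GAP. A generalization with applications to the virtual genus was later found by Chrisman-Davis-Poudel \cite{CDP}.

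\subsection{Main result}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{CP}. Let $V$ be the vector representation, with basis $x_1,\ldots,x_{m+n}$. Set $|i|=0$ for $i\le m$ and $|i|=1$ for $i>m$, regarded as integers. Define operators $X=X_+$ on $V$ and $X_-$ on $V^*$ by:
\[
X_+x_i=w^{|i|}x_i,\qquad X_-x_i^*=w^{-|i|}x_i^*.
\]

\begin{thm}[Chrisman-Poudel \cite{CP}, Theorem 5.1.3]\label{thm_A}
Let $T:a\to a$ be an almost classical tangle diagram, where $a=(\varepsilon_1,\ldots,\varepsilon_r)$, and let $(k_1,\ldots,k_r)$ be the potential of a conservative Alexander numbering of $T$. Then for all $m,n$:
\[
\widetilde{Q}^{m|n}\circ\Zh(T)=D\,Q^{m|n}(T)\,D^{-1},\qquad\text{where } D=X_{\varepsilon_1}^{k_1}\otimes\cdots\otimes X_{\varepsilon_r}^{k_r}.
\]
\end{thm}

\subsection{Main idea $\&$ earlier work}
The only previous proof of Theorem \ref{thm_A} known to us is the original one. It introduces Alexander systems for tangles and shows that any two with equal potentials are semi-welded equivalent (\cite{CP}, Lemma 4.2.2, which builds on three lemmas of Chrisman-Todd \cite{CT}). One such system comes from $\Zh(T)$, and another from adding loops at infinity to $T$. The theorem then follows from the invariance of $\widetilde{Q}^{m|n}$ under the classical, virtual, and semi-welded tangle moves.

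None of these steps is used here. Conservativity is lost when a diagram is cut into pieces, but the Alexander numbering itself is not. We therefore allow different matrices $D$ at the top and the bottom of the diagram. The resulting identity is preserved by composition and tensor product, so it need only be checked on cups, caps, and crossings. The check uses neither the Yang-Baxter equation nor the values of the nonzero matrix entries.

The ingredients have clear precedents. The closest is due to Silver-Williams (\cite{SW}, proof of Proposition 4.2(ii) and Remark 4.4), who conjugate each generator of the extended link group by the power of an extra generator given by its Alexander number. See also Boden et al. \cite{BGHNW}, where mod $p$ numberings are treated. Our rescaling is the linear counterpart of that substitution. Diagonal rescaling of $R$-matrices is likewise familiar, as a Reshetikhin twist \cite{R} or as the X-symmetry of Martin-Rowell \cite{MR1}. For conjugacies between the associated representations of classical braid groups, see Martin-Rowell \cite{MR2}, and compare Garoufalidis et al. \cite{GHKST}. Our contribution is the observation that the Silver-Williams substitution, applied to the vector representation, proves Theorem \ref{thm_A} outright.

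\subsection{Organization}
Sections \ref{sec_diag} and \ref{sec_functors} recall the definitions from \cite{CP}. The proof of Theorem \ref{thm_A} is Section \ref{sec_proof}. Section \ref{sec_apps}, which the proof does not use, treats the case $m=n=1$ and gives an example.

\section{Diagrammatic Preliminaries}\label{sec_diag}

\subsection{Virtual tangles}
Diagrams are read from bottom to top. An endpoint has sign $+$ if its strand points upward there, and sign $-$ otherwise. We write $T:a\to b$ when $a$ and $b$ are the sequences of signs along the bottom and top of $T$, listed from left to right. The \emph{elementary tangles} are the strands $\uparrow,\downarrow$, the two oriented cups, the two oriented caps, the classical crossings $\sigma^{\pm1}$, and the virtual crossing $\chi$. Both strands of an elementary crossing point upward. A \emph{virtual tangle diagram} is assembled from elementary tangles by stacking ($\circ$) and juxtaposition ($\otimes$).

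\subsection{Almost classical tangles}
Cutting both strands at every classical crossing divides a diagram into \emph{short arcs}. A short arc continues through cups, caps, and virtual crossings. A closed component with no classical crossings counts as one short arc.

\begin{definition}[Alexander numbering, AC diagram]
An \emph{Alexander numbering} labels the short arcs by integers so that, at each classical crossing, the two short arcs on the right share a label $k$ and the two on the left are labeled $k+1$. A numbering of $T:a\to a$ is \emph{conservative} if the bottom and top endpoints carry the same sequence of labels. That sequence is its \emph{potential}. A diagram admitting a conservative Alexander numbering is \emph{almost classical}.
\end{definition}

\section{Functors on Tangle Diagrams: Virtual $\&$ Extended}\label{sec_functors}

Fix $m,n$ and take all vector spaces over $\F=\mathbb{C}(q,w)$. Abbreviate $Q=Q^{m|n}$ and $P=\widetilde{Q}^{m|n}\circ\Zh$.

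\subsection{The virtual functor $Q$}
The functor $Q$ (\cite{CP}, Section 3.2) sends the signs $+,-$ to $V,V^*$ and the empty sequence to $\F$. It sends $\circ$ and $\otimes$ to the composition and ordinary tensor product of matrices, and $\uparrow,\downarrow$ to identity maps. Its remaining values are:
\begin{align}
\text{cups:}\quad & 1\mapsto \textstyle\sum_i x_i\otimes x_i^*, \qquad 1\mapsto\sum_i \mu_i^{-1}x_i^*\otimes x_i, \label{eq_cup}\\
\text{caps:}\quad & x_i^*\otimes x_j\mapsto\delta_{ij}, \qquad x_i\otimes x_j^*\mapsto\mu_i\delta_{ij}, \label{eq_cap}\\
\chi:\quad & x_i\otimes x_j\mapsto(-1)^{|i||j|}q^{|i|-|j|}\,x_j\otimes x_i, \label{eq_virt}\\
\sigma^{\pm1}:\quad & x_i\otimes x_j\mapsto b^{\pm}_{ij}\,x_j\otimes x_i+c^{\pm}_{ij}\,x_i\otimes x_j. \label{eq_class}
\end{align}
The coefficients do not enter the proof of Theorem \ref{thm_A}, but we record them for Section \ref{sec_apps}. For $i\le m$, $\mu_i=q^{n-m-1+2i}$ and $b^\pm_{ii}=q^{\pm1}$. For $i>m$, $\mu_i=-q^{3m+n+1-2i}$ and $b^\pm_{ii}=-q^{\mp1}$. For $i\ne j$, $b^\pm_{ij}=(-1)^{|i||j|}$. Lastly, $c^\pm_{ij}=\pm(q-q^{-1})$ if $\pm(j-i)>0$, and $c^\pm_{ij}=0$ otherwise.

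\subsection{The extended functor $P$}
To form $\Zh(T)$, draw a small upward arc of $\omega$ just to the left of each classical crossing of $T$. It passes over the lower left short arc in a negative crossing, and then over the upper left short arc in a positive crossing. These arcs are joined into a closed curve in any manner, with every further crossing virtual.

The functor $\widetilde{Q}^{m|n}$ (\cite{CP}, Section 3.3) agrees with $Q$ away from $\omega$ and colors $\omega$ by the one-dimensional space $\F$. A crossing of sign $\pm$ in which $\omega$ passes over an upward strand of $T$ has value $X^{\pm1}$. The cups, caps, and virtual crossings involving $\omega$ are identity maps. Thus $\omega$ contributes only one $X^{-1}$ and one $X$ at each classical crossing of $T$, however its arcs are joined. In other words, $P(T)$ is computed from the elementary tangles of $T$ just as $Q(T)$ is, with the single change:
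\begin{equation}\label{eq_P}
P(\sigma^{\pm1})=(X\otimes I)\,Q(\sigma^{\pm1})\,(X\otimes I)^{-1}.
\end{equation}

\begin{remark}
Equation (\ref{eq_P}) multiplies $b^\pm_{ij}$ by $w^{|j|-|i|}$ and leaves $c^\pm_{ij}$ unchanged, in agreement with the matrices in \cite{CP}, Sections 5.2 and 6.2. Drawing $\omega$ on the right of the crossing gives $(I\otimes X)^{-1}Q(\sigma^{\pm1})(I\otimes X)$, which is the same matrix.
\end{remark}

\section{Alexander Numberings as Changes of Basis}

\subsection{Proof of Theorem \ref{thm_A}}\label{sec_proof}
To a row of endpoints with signs $\varepsilon_1,\ldots,\varepsilon_r$ and labels $k_1,\ldots,k_r$, assign the invertible diagonal matrix $X_{\varepsilon_1}^{k_1}\otimes\cdots\otimes X_{\varepsilon_r}^{k_r}$. The empty row is assigned $1$. For a numbered diagram, let $\Db$ and $\Dt$ be the matrices of its bottom and top rows.

\begin{theorem}\label{thm_main}
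For any virtual tangle diagram $T:a\to b$ and any Alexander numbering of $T$:
\begin{equation}\label{eq_main}
P(T)=\Dt\,Q(T)\,\Db^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
An Alexander numbering of $T_1\otimes T_2$ or $T_1\circ T_2$ restricts to Alexander numberings of $T_1$ and $T_2$. Suppose that (\ref{eq_main}) holds for both. Tensoring the two identities gives (\ref{eq_main}) for $T_1\otimes T_2$. Composing them gives (\ref{eq_main}) for $T_1\circ T_2$: the bottom row of $T_1$ is the top row of $T_2$, so the two middle matrices cancel. Hence we may assume that $T$ is elementary. For $\uparrow$ and $\downarrow$, both sides are the identity. Three cases remain, and in the first two $P(T)=Q(T)$.

\smallskip
\noindent\underline{Cups and caps:} The two endpoints have equal labels and opposite signs. The diagonal matrix of their row therefore fixes each $x_i\otimes x_i^*$ (or each $x_i^*\otimes x_i$). By (\ref{eq_cup}), a cup takes values in the span of these vectors. By (\ref{eq_cap}), a cap vanishes on all other basis vectors. In either case, the right side of (\ref{eq_main}) is $Q(T)$.

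\smallskip
\noindent\underline{Virtual crossings:} The labels are $(k,l)$ at the bottom and $(l,k)$ at the top. Then $\Db$ scales $x_i\otimes x_j$ by $w^{k|i|+l|j|}$, and $\Dt$ scales $x_j\otimes x_i$ by the same factor. By (\ref{eq_virt}), the right side of (\ref{eq_main}) is again $Q(T)$.

\smallskip
\noindent\underline{Classical crossings:} The labels are $(k+1,k)$ at both the bottom and the top, so that:
\[
\Db=\Dt=(X\otimes I)(X\otimes X)^k.
\]
The matrix $X\otimes X$ scales $x_i\otimes x_j$ and $x_j\otimes x_i$ by the same factor. By (\ref{eq_class}), it commutes with $Q(\sigma^{\pm1})$. The right side of (\ref{eq_main}) is thus $(X\otimes I)Q(\sigma^{\pm1})(X\otimes I)^{-1}$, which is $P(\sigma^{\pm1})$ by (\ref{eq_P}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
For a conservative numbering, $\Db=\Dt=D$. Apply Theorem \ref{thm_main}.
\end{proof}

\subsection{Remarks on the statement}

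\begin{remark}
Theorem \ref{thm_A} concerns diagrams, and no invariance was used to prove it. When $P$ and $Q$ are viewed as functors on framed rotational tangles, as in \cite{CP}, an AC tangle is by definition a class containing an AC diagram. Evaluating both functors on that diagram gives the statement for AC tangles.
\end{remark}

\begin{remark}
The entries of $P(T)$ are Laurent polynomials in $w$. If $w$ is set equal to a $p$-th root of unity, then $X_\pm^k$ depends only on $k$ mod $p$. The same proof then applies to Alexander numberings with values in $\mathbb{Z}/p\mathbb{Z}$. For the GAP, this refinement is due to Boden et al. \cite{BGHNW}.
\end{remark}

\section{Applications $\&$ Examples}\label{sec_apps}

Throughout this section, $m=n=1$. Then $\mu_1=q$ and $\mu_2=-q$. Write $x_{ij}=x_i\otimes x_j$.

\subsection{The Silver-Williams Theorem}
To recover the vanishing theorem for AC links, one also needs that $Q$ is zero on links. In \cite{CP}, this is deduced from the Burau representation. It also follows from the usual argument for classical links (see e.g. Sartori \cite{Sa}), since one odd generator of $U_q(\mathfrak{gl}(1|1))$ still commutes with the virtual crossing.

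\begin{lemma}\label{lemma_zero}
For every nonempty virtual link diagram $L$, $Q^{1|1}(L)=0$.
\end{lemma}

\begin{proof}
Define operators $F,K$ on $V$ and $V^*$ by:
\[
Fx_1=x_2,\quad Fx_2=0,\quad Fx_1^*=0,\quad Fx_2^*=q^{-1}x_1^*,\quad Kx_i=\mu_ix_i,\quad Kx_i^*=\mu_i^{-1}x_i^*.
\]
Let them act on $\F$ as $0$ and $1$, and on tensor products as $F\otimes I+K\otimes F$ and $K\otimes K$. The relations $FK=-KF$ and $F^2=0$ hold on $V,V^*$ and pass to tensor products. We claim that every $Q(T)$ commutes with $F$ and $K$. This property is preserved by $\circ$ and $\otimes$, so we may take $T$ to be elementary. For $K$, it is immediate from (\ref{eq_cup})--(\ref{eq_class}).

Put $u=qx_{12}+x_{21}$. Then $F$ sends $x_{11},x_{12},x_{21},x_{22}$ to $u,x_{22},-qx_{22},0$, respectively. Each crossing matrix has two eigenspaces. One is $\langle x_{11},u\rangle$. The other is $\langle x_{12}-qx_{21},x_{22}\rangle$ for $\sigma^{\pm1}$, and $\langle qx_{12}-x_{21},x_{22}\rangle$ for $\chi$. All of these are $F$-stable, so the crossings commute with $F$.

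The two vectors in (\ref{eq_cup}) are $v=F(x_1\otimes x_2^*)$ and $v'=F(x_2^*\otimes x_1)$, so $F$ kills them. The image of $F$ is $\langle v,x_2\otimes x_1^*\rangle$ in $V\otimes V^*$ and $\langle v',x_1^*\otimes x_2\rangle$ in $V^*\otimes V$. The caps vanish on these spaces because $\mu_1=-\mu_2$. This proves the claim.

Now cut $L$ just above its lowest cup, and let $L'$ be the part above the cut. The vector of that cup has the form $Fy$. Since $F=0$ on $\F$, we have $Q(L)=Q(L')Fy=FQ(L')y=0$.
\end{proof}

\begin{corollary}
If $L$ is a nonempty AC link diagram, then $\widetilde{Q}^{1|1}\circ\Zh(L)=0$.
\end{corollary}

\begin{proof}
A link has no endpoints, so $D=1$ in Theorem \ref{thm_A}. Apply Lemma \ref{lemma_zero}.
\end{proof}

Up to units, $\widetilde{Q}^{1|1}\circ\Zh(L)$ is the GAP $G_L(q^{-2}w^{-1},w)$ (\cite{CP}, Theorems 5.3.2 and 6.3.1). Under this identification, the corollary is the Silver-Williams Theorem.

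\subsection{A non-conservative numbering}

\begin{example}
The virtual braid $T=\chi\circ\sigma$ has an Alexander numbering with labels $(1,0)$ at the bottom and $(0,1)$ at the top. The maps $P(T)$ and $Q(T)$ agree on $x_{11}$ and $x_{22}$. On the span of $x_{12},x_{21}$, direct calculation gives:
\[
Q(T)=\begin{pmatrix} q&0\\ 1-q^{-2}&q^{-1}\end{pmatrix},\qquad
P(T)=\begin{pmatrix} qw&0\\ 1-q^{-2}&q^{-1}w^{-1}\end{pmatrix}
=\begin{pmatrix} w&0\\0&1\end{pmatrix}Q(T)\begin{pmatrix}1&0\\0&w\end{pmatrix}^{-1}.
\]
This is (\ref{eq_main}) with $\Dt=I\otimes X$ and $\Db=X\otimes I$. The traces of $P(T)$ and $Q(T)$ differ, so they are not conjugate. Conservativity thus cannot be removed from Theorem \ref{thm_A}, although it is used only in the last line of the proof.
\end{example}

\end{document}
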